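# The exact number of radial solutions of the assigned Gauss curvature problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban and Tarantello gave a lower bound for the number of radial solutions of $-\Delta U=(1+|x|^2)^Ne^{2U}$ in $\mathbb R^2$ with total curvature $2\pi(N+2)$. We determine this number exactly for all sufficiently large $N$. Their bound is attained except on a sequence of intervals, whose asymptotic length we compute. For every $N>0$, we classify the radial solutions by showing that each nodal class lies on a single analytic curve.

## 1. Introduction

For $N>0$, let $n(N)$ be the number of radial solutions of
$$-\Delta U=(1+|x|^2)^Ne^{2U}\ \text{ in }\mathbb R^2,\qquad \int_{\mathbb R^2}(1+|x|^2)^Ne^{2U}\,dx=2\pi(N+2).\tag{1}$$
One solution is $U_N^*=\frac12\log\frac{2(N+2)}{(1+|x|^2)^{N+2}}$. Put
$$\lambda=N+2,\qquad w=2(U-U_N^*),\qquad N_k=k(k+1)-2 .$$
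Radial solutions satisfy $U=-\lambda\log|x|+O(1)$ at infinity ([CL]; see [DET, §2]), so $w$ is bounded. Stereographic projection therefore identifies them with the smooth solutions of
$$\Delta_{\mathbb S^2}w+\lambda(e^w-1)=0\tag{2}$$
that depend only on the polar angle $\theta$. "Solution of (2)" always means such a solution, and zeros are counted in $\theta\in[0,\pi]$.

### Previous results

The main theorem of Dolbeault, Esteban and Tarantello [DET] is
$$n(N)\ge 2k-2\qquad\text{for }N>N_k,\ k\ge2.\tag{3}$$
They prove it by global bifurcation from $w=0$ at $\lambda=k(k+1)$.

Lin [L] proved that $n(N)=1$ for $N\le2$, and Gui and Moradifam [GM1] removed the symmetry assumption in that range. Shi, Sun, Tian and Wei [SSTW] proved $n(4)=1$ and sketched a proof that $n(N)=2$ for small $|N-4|>0$. They also asked for the exact number of solutions in general.

Other work treats different total curvatures [LLTY], solutions without axial symmetry [GH], and conditional symmetry for $N\le4$ [GM2]. To my knowledge, (3) is the best general bound in the literature, and no upper bound was known for large $N$.

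### New results

**Theorem A (exact count).** There is $k_0$ such that the following holds for $k\ge k_0$ and $N_k<N\le N_{k+1}$.

* If $k$ is even, then $n(N)=2k-2$.
* If $k$ is odd, there is $N^*_{k+1}\in(N_k+1,N_{k+1})$ such that
$$n(N)=\begin{cases}2k-2,& N_k<N<N^*_{k+1},\\ 2k-1,& N=N^*_{k+1}\ \text{ or }\ N=N_{k+1},\\ 2k,& N^*_{k+1}<N<N_{k+1}.\end{cases}$$

Moreover, as $j\to\infty$ through even integers,
$$N_j-N_j^*=(1+o(1))\,\frac{j}{\log j}.$$

The second theorem has no largeness assumption.

**Theorem B (classification).** For $\lambda>2$, every nonzero solution of (2) has at least two zeros. For each $k\ge2$ there is a real-analytic function
$$\Lambda_k:\mathbb R\to(k^2-k+1,\infty),\qquad \Lambda_k(0)=k(k+1),$$
such that the pairs $(\lambda,w)$ with exactly $k$ zeros are parametrized bijectively and analytically by $\alpha\in\mathbb R\setminus\{0\}$, with $\lambda=\Lambda_k(\alpha)$. Furthermore:

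1. If $k$ is even, every solution with $k$ zeros is symmetric about the equator, and $\Lambda_k'(0)<0$. If $k$ is odd, $\Lambda_k$ is even.
2. If $k\ge3$, then $\Lambda_k(\alpha)\to\infty$ as $|\alpha|\to\infty$.
3. $\Lambda_2$ is a decreasing diffeomorphism of $\mathbb R$ onto $(4,\infty)$.

Thus the branches of [DET] contain all nontrivial radial solutions and have no secondary radial bifurcation. Part 3 includes the asymptote at $N=2$ conjectured in [DET, §3.3]. It also gives $n(N)=2$ for $2<N\le5$, $N\ne4$.

For $k\geq3$ we define $N_k^*=\min\Lambda_k-2$. For every even $k\ge4$, Theorem B gives $N_{k-1}+1<N_k^*<N_k$. It also gives $n(N)\ge2k-2$ on $(N_k^*,N_k)$, where (3) gives only $2k-4$.

The constant $k_0$ is not computed here, and I do not claim the formula of Theorem A for small $k$.

### Method

We shoot from both poles and match amplitude and phase at the equator. An invariant cone shows that the amplitude is monotone in the value at the pole, and this yields Theorem B. For Theorem A, we use averaging for bounded pole values and a Sturm comparison for large ones.

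The quotient $F/f$ in Section 3 is borrowed from the uniqueness theory of radial solutions [ET, T]. The weights in Lemma 1 and Section 6 were suggested by Schaaf's work on period functions [S]. The sign of $\Lambda_k'(0)$ rests on the positivity of $\int P_k^3$, already used in [DET].

## 2. Preliminaries

Let
$$\ell=\sqrt\lambda,\quad s=\ell\theta,\quad R=\pi\ell/2,\quad r=\ell\sin(s/\ell),\quad h=r'/r,$$
$$f=e^w-1,\qquad F=e^w-1-w,\qquad v=w'.$$
Equation (2) becomes
$$v'+hv+f=0,\qquad 0<s<2R.\tag{4}$$
We have $h'=-r^{-2}$ and $h'+h^2=-1/\lambda$. On $[0,R]$ we have $2s/\pi\le r\le s$ and $0\le r'\le1$. Differentiation shows that $z=f+2hv+v^2/2$ satisfies the Kazdan–Warner type identity
$$(r^2z)'=(1-2/\lambda)\,r^2v.\tag{5}$$

**Lemma 1.** Let $\lambda>2$, and let $w\not\equiv0$ solve (2) and have $k$ zeros. Then $w$ has exactly $k+1$ critical points $0=s_0<\dots<s_k=2R$. Moreover $k\ge2$ and $\lambda>k^2-k+1$.

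*Proof.* At a critical point, $w\neq0$ by uniqueness, and $w''=-f$ (or $-f/2$ at a pole). So critical points are nondegenerate, maxima are positive, and minima are negative. This proves the first assertion.

By (5), $\int_0^{2R}r^2v=0$. Hence $v$ changes sign and $k\ge2$.

Put $V=ve^{-w/3}$. From $v''=-hv'-h'v-e^wv$ and $e^w=1-v'-hv$ we get
$$V''+hV'+(1-1/\lambda)V=(h+v/3)^2V .$$
The analytic function $h+v/3$ vanishes on no interval. Thus $\int rV'^2<(1-1/\lambda)\int rV^2$ on each of the $k$ intervals $[s_{j-1},s_j]$. The $k$-th axially symmetric eigenvalue of the sphere of radius $\ell$ is $k(k-1)/\lambda$. The min–max principle gives $k(k-1)<\lambda-1$. ∎

We call the intervals $[s_{j-1},s_j]$ the *arcs* of $w$.

### The initial value problem

Consider (4) with $w(0)=a$ and $v(0)=0$. The energy $v^2/2+F$ is nonincreasing on $[0,R]$, so the solution exists there. At fixed $\theta$ it is analytic in $(a,\lambda)$.

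We also allow $\ell=\infty$, meaning $r=s$ on $[0,\infty)$. As $\ell\to\infty$, the solution and its $a$-derivatives converge to those for $\ell=\infty$, locally uniformly in $(s,a)$.

The map $w\mapsto u=\operatorname{sgn}(w)\sqrt{2F}$ is an analytic diffeomorphism of $\mathbb R$. Write $\omega=du/dw>0$. Then
$$f=\omega u,\qquad 1/\omega=1-u/3+u^2/12+O(u^3).\tag{6}$$
Introduce polar coordinates
$$u=A\cos\varphi,\qquad v=-A\sin\varphi,\qquad \varphi(0)=0,$$
where $A$ has the sign of $a$. The vector $(u/a,v/a)$ extends analytically to $a=0$ and never vanishes. So $A$ and $\varphi$ are analytic at $a=0$ too, and $A_a>0$ there. Equation (4) gives
$$A'=-hA\sin^2\varphi,\qquad \varphi'=\omega-\tfrac12h\sin2\varphi,\qquad (r^2A^2)'=2rr'u^2 .\tag{7}$$

**Lemma 2.** Fix $S\ge1$. The following hold uniformly for $s\in[1,S]$ and for $\ell\in[\sqrt2,\infty]$ with $R\ge S$.

1. $w(s)\to-\infty$ as $|a|\to\infty$, and $av<0$ on $(0,1]$ for large $|a|$.
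2. $r(s)v(s)-\int_0^sr\to-4$ as $a\to+\infty$.

*Proof.* Since $(rv)'\le r$, we have $v\le s$ on $[0,R]$. This settles the case $a\to-\infty$.

Let $a\to+\infty$. Put $\delta=e^{-a/2}$ and $m(s)=\int_0^sre^w$, so that $rv=\int_0^sr-m$. By continuous dependence in the rescaled equation,
$$w(\delta\xi)-a\to-2\log(1+\xi^2/8),\qquad m(\delta\xi)\to\frac{4\xi^2}{8+\xi^2},$$
locally uniformly in $\xi$.

Fix $\xi\ge5$. For large $a$ we have $v<0$ on $(0,\delta\xi]$ and $m(\delta\xi)\ge3$. Hence $v\le-5/(2s)$ on $[\delta\xi,1]$. It follows that
$$w(1)\le a+\tfrac52\log(\delta\xi)\to-\infty,$$
$$m(1)-m(\delta\xi)\le2(\delta\xi)^2e^{w(\delta\xi)}\to2\xi^2(1+\xi^2/8)^{-2}.$$
Letting $\xi\to\infty$ shows that $m(1)\to4$. Both claims now follow from $w\le w(1)+S^2/2$ on $[1,S]$. ∎

## 3. Monotonicity of the amplitude

Let $\phi=\partial_aw$ and $\psi=\phi'$. Then
$$\mathcal L\phi:=\phi''+h\phi'+e^w\phi=0,\qquad \phi(0)=1,\quad\psi(0)=0.$$
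Define the analytic functions $Q(w)=2F/f$ and $g=1-Q_w$. Since $Q_w=2(1-e^w+we^w)/f^2>0$, we have
$$g<1,\qquad g=w/3+O(w^2),\qquad Qe^w=(1+g)f,\qquad Q=u/\omega .$$
Set
$$E=v\psi+f\phi=AA_a,\qquad W=Q\psi-v\phi=-A^2\varphi_a/\omega,$$
$$M=E+hv\phi=v\psi-v'\phi,\qquad K=E+hQ\psi=M+hW,$$
$$D=A^2+hQv=v^2-Qv'=A^2\varphi'/\omega .$$
Using $(rv)'=-rf$, $(r\psi)'=-re^w\phi$ and $(rv')'=(1/r-re^w)v$, we obtain
$$(rW)'=-rgE,\qquad (rD)'=-r'gv^2-Qv/r,\tag{8}$$
$$(rM)'=-\frac{v\phi}{r},\qquad (rK)'+hg\,rK=-\frac{1-r'^2g}{r}\,Q\psi .\tag{9}$$

**Lemma 3.** Let $a\ne0$. On $[0,R]$, or on $[0,\infty)$ if $\ell=\infty$, we have $\varphi'>0$, and $M,K,E$ all have the sign of $a$.

*Proof.* We have $D(0)=F(a)>0$. At a zero of $D$ in $(0,R)$ we would have $Qv=-A^2/h$. Then (8) would give $(rD)'=A^2/r'-r'gv^2>0$, which is impossible at a first zero. Also $D(R)=A^2$. So $D>0$ and $\varphi'>0$.

The definitions give
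$$hD\phi=(v+hQ)M-vK,\qquad hD\psi=(f+hv)K-fM,\qquad DE=v^2K+2FM .$$
Substitute the first two formulas in (9). On $(0,R)$, the pair $(rM,rK)$ then solves a linear system whose off-diagonal coefficients are
$$\frac{v^2}{r^2hD}\ge0,\qquad \frac{2F(1-r'^2g)}{r^2hD}\ge0 .$$
Such a system preserves the open positive quadrant. At the pole, $M=f(a)/2$ and $K=(1-g(a))f(a)/2$. Hence $aM>0$ and $aK>0$ on $[0,R)$. The third formula then gives $aE>0$ there.

At $s=R<\infty$ we have $M=K=E$. Suppose this value is zero. Then $(\phi,\psi)=c\,(v,-f)$ at $R$, for some $c\ne0$. Thus $\phi/v\to c$ and $\psi/f\to-c$ as $s\to R$, by l'Hôpital's rule if a denominator vanishes at $R$.

So, just to the left of $R$, $v\phi$ has the sign of $c$ and $Q\psi$ has the sign of $-c$. By (9), if $ac<0$ then $arM$ is increasing there. If $ac>0$ then $arK\exp\int hg$ is increasing there. In both cases a positive increasing function tends to $0$, a contradiction. ∎

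## 4. Proof of Theorem B

By Lemmas 2 and 3, for each $\lambda>2$ the map $a\mapsto\alpha:=A(R)$ is an increasing analytic diffeomorphism of $\mathbb R$ fixing $0$. We may therefore define the analytic function
$$T(\alpha,\lambda)=\varphi(R).$$
For $a=0$ and $\lambda=\nu(\nu+1)$, $\phi$ is the Legendre function $P_\nu(\cos\theta)$, and $\varphi$ is the polar angle of $(\phi,-\psi)$. In particular $T(0,k(k+1))=k\pi/2$.

**Matching.** Take nonzero solutions issued from the north and south poles, with equatorial amplitudes $\alpha$ and $\beta$. They join to form a solution of (2) exactly when $\alpha e^{iT(\alpha,\lambda)}=\beta e^{-iT(\beta,\lambda)}$. This means that, for some integer $k$, we have $\beta=(-1)^k\alpha$ and
$$G_k(\alpha,\lambda):=T(\alpha,\lambda)+T((-1)^k\alpha,\lambda)-k\pi=0.\tag{10}$$
The angle of the joined solution increases from $0$ to $k\pi$, so it has exactly $k$ zeros. If $k$ is even, then $\beta=\alpha$ and the solution is symmetric about the equator.

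**Monotonicity in $\lambda$.** Let a dot denote $\lambda\partial_\lambda$ at fixed $\theta$ and $\alpha$. Then $\Psi=\dot w$ satisfies $\mathcal L\Psi=-f$, and $\dot v=\Psi'-v/2$. Green's formula and the identity $(rv\phi)'=r(v\psi-f\phi)$ give
$$\ell\,(\phi\dot v-\psi\dot w)(R)=-\int_0^Rrf\phi-\frac12\int_0^Rr(v\psi-f\phi)=-\frac12\int_0^RrE .$$
Since $\alpha$ is fixed, $(\dot w,\dot v)=(v,-f)\dot T/\omega$ at $R$. Therefore
$$\lambda T_\lambda=\frac{\omega}{2\ell E}\Big|_{s=R}\int_0^RrE>0 .$$
The inequality persists at $\alpha=0$, because $E/a\to\phi^2+\psi^2$ as $a\to0$.

**The function $\Lambda_k$.** Let $k\ge2$. At $\lambda=k^2-k+1$, the function $G_k$ is negative at $\alpha=0$. By Lemma 1 it has no zero, so it is negative for all $\alpha$.

Now fix $\alpha$ and let $\lambda\to\infty$. On $[R/2,R]$ we have $h\le1/\ell$, and $|A|\le\sqrt2|\alpha|$ by (7). So $\varphi'$ is bounded below there by a positive constant, and $T\to\infty$.

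Hence (10) has exactly one root $\lambda=\Lambda_k(\alpha)$. It exceeds $k^2-k+1$, and it is analytic in $\alpha$ by the implicit function theorem. For odd $k$, both $G_k$ and $\Lambda_k$ are even in $\alpha$.

**The slope at $0$.** Let $k$ be even and $\lambda=k(k+1)$. Divide the first identity in (8) by $a^2$ and let $a\to0$. Since $\psi(R)=0$ and $\int_0^Rr\phi^3=2\int_0^Rr\phi\psi^2$, we get
$$\ell P_k(0)^2\,\varphi_a(R)=\frac13\int_0^Rr\phi(\phi^2+\psi^2)=\frac{\ell^2}2\int_0^1P_k^3 .$$
As $A_a(R)=|P_k(0)|$, this gives
$$T_\alpha(0,k(k+1))=\frac{\ell\int_0^1P_k^3}{2|P_k(0)|^3},\qquad\text{where}\quad \int_0^1P_k^3=\frac{(k!)^3}{(3k+1)!}\left(\frac{(3k/2)!}{((k/2)!)^3}\right)^2\tag{11}$$
by the Adams–Gaunt formula [DLMF, §34.3]. Hence $\Lambda_k'(0)<0$.

**Limits at infinity.** Fix $\lambda$ and apply Lemma 2 with $S=R$.

* For $\alpha\ll0$, $w$ has no zero in $[0,R]$, so $T<\pi/2$.
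* For $\alpha\gg0$, $w$ has one zero there, so $\pi/2<T<3\pi/2$. Moreover $\ell v(R)\to\lambda-4$, so $T-\pi$ eventually has the sign of $\lambda-4$ if $\lambda\neq4$.

For $k\ge3$, it follows that $G_k(\alpha,\lambda)<0$ for large $|\alpha|$. This proves part 2. It also follows that $\Lambda_2(-\infty)=\infty$ and $\Lambda_2(+\infty)=4$.

**Monotonicity of $\Lambda_2$.** Suppose $\Lambda_2'(\alpha)=0$, so that $\alpha\ne0$. Along the curve, $v(R)=0$. At this point $w_\alpha=c\phi$ with $c>0$, hence $\psi(R)=0$. Differentiate (2) twice along the curve and test with $\phi$:
$$\Lambda_2''(\alpha)\int_0^Rrf\phi=-\lambda c^2\int_0^Rre^w\phi^3.\tag{12}$$
Here $\int_0^Rrf\phi=\frac12\int_0^RrE$ has the sign of $\alpha$.

On $(0,R)$ we have $v\ne0$ and $(\phi/v)'=M/v^2\ne0$. So $\phi$ has at most one zero there. Since $(r\psi)'=-re^w\phi$ and $r\psi$ vanishes at both ends, $\psi<0$ on $(0,R)$. Differentiating (5) in $a$ then shows that
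$$\zeta:=z_a=e^w\phi+(v+2h)\psi<0\quad\text{on }(0,R).$$
Integrating the identity
$$(re^{-w}\psi^3+r\phi^2\psi)'=-re^{-w}\zeta\psi^2-re^w\phi^3$$
gives $\int_0^Rre^w\phi^3>0$. By (12), $\alpha\Lambda_2''(\alpha)<0$ at every critical point.

But $\Lambda_2'(0)<0$, so the critical point nearest to $0$ on either side would satisfy $\alpha\Lambda_2''(\alpha)\ge0$. Hence there is no critical point. Theorem B is proved. ∎

## 5. Bounded pole values

**Proposition 4.** As $\ell\to\infty$, the map $a\mapsto\sqrt\ell\,A(R)$ converges in $C^2_{\rm loc}(\mathbb R)$ to an increasing diffeomorphism $\mathcal B$ of $\mathbb R$. Moreover
$$T(y/\sqrt\ell,\ell^2)=R-\frac{y^2}{24}\log(2\ell)+H_\ell(y),\tag{13}$$
where $H_\ell$ converges in $C^2_{\rm loc}(\mathbb R)$ to a function $H$.

*Proof.* Put $B=\sqrt r\,A$, so that $B'=\frac12hB\cos2\varphi$.

**Step 1: an a priori bound.** We claim that, if $1\le S\le s\le R$ and $0<|A(S)|\le A_0$, then
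$$C^{-1}\le B(s)/B(S)\le C,\qquad C=C(A_0).\tag{14}$$
All constants in this step depend only on $A_0$. On $[S,s]$ we have $|A|\le A_0$. Hence $c-h\le\varphi'\le C$ with $c>0$, and $\varphi'=1+O(|A|+h)$. The integral $\int_S^sh^2$ is bounded. So is $\int_S^sh\varphi'\cos2\varphi$, by integration by parts. Therefore, for some $\gamma>0$,
$$\int_S^sh\sin^2\varphi\ge C^{-1}\int_S^sh\varphi'\sin^2\varphi\ge\gamma\log\frac{r(s)}{r(S)}-C .$$
By (7), $|A(s)|\le C(r(S)/r(s))^\gamma$, so $\int_S^sh|A|\le C$. Now (14) follows from
$$2\log\frac{B(s)}{B(S)}=\int_S^sh\varphi'\cos2\varphi+O\Big(\int_S^s(h|A|+h^2)\Big).$$

**Step 2: averaging.** Let $a$ range over a compact interval. By (14), $B$ is bounded on $[1,R]$, uniformly in $\ell$. In this step, $O(s^{-p})$ denotes a function of $(s,B,\varphi)$ that obeys this bound together with its derivatives in $(B,\varphi)$, uniformly in $\ell$. Define
$$I=B\left(1-\tfrac14h\sin2\varphi\right),\qquad \chi=\varphi-\tfrac13A\sin\varphi+\tfrac1{48}A^2\sin2\varphi-\tfrac14h\cos2\varphi .$$
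The map $(B,\varphi)\mapsto(I,\chi)$ is the identity plus $O(s^{-1/2})$. So it is a change of variables for $s\ge S_0$, with $S_0$ independent of $\ell$. We compute
$$I'=\tfrac12hB(1-\varphi')\cos2\varphi+O(s^{-2})=O(s^{-3/2}),$$
$$\chi'=\varphi'\left[1-\tfrac13u+\tfrac1{12}u^2-\tfrac1{24}A^2+\tfrac12h\sin2\varphi\right]+O(s^{-3/2})=1-\frac{I^2}{24r}+O(s^{-3/2}).$$
The last equality uses (6) and (7).

Let $t=\log\big(2\ell\tan\frac{s}{2\ell}\big)$, or $t=\log s$ if $\ell=\infty$. Then $t'=1/r$, $t=\log s+O(1)$ and $t(R)=\log(2\ell)$. Put
$$\vartheta=\chi-s+I^2t/24 .$$
In the variables $(I,\vartheta)$, each derivative of an error term costs at most one factor $\log s$. So $(I,\vartheta)$ solves a system whose right side, together with its derivatives of order at most two, is bounded by $Cs^{-5/4}$.

By Gronwall's inequality, $(I,\vartheta)$ and its first two $a$-derivatives are bounded on $[S_0,R]$. They vary by at most $CS^{-1/4}$ on $[S,R]$ for $S\ge S_0$, uniformly in $\ell$. For fixed $S$, their values at $S$ converge as $\ell\to\infty$. Consequently $(I,\vartheta)(R)$ converges in $C^2_{\rm loc}$ to
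$$(\mathcal B,\vartheta_\infty):=\lim_{s\to\infty}(I,\vartheta)\big|_{\ell=\infty}.$$

At $s=R$ we have $I=\sqrt\ell\,\alpha$. The first two $a$-derivatives of $\chi(R)$ are bounded by $C\log\ell$, so $(\varphi-\chi)(R)\to0$ in $C^2_{\rm loc}$. Thus (13) holds with $H=\vartheta_\infty\circ\mathcal B^{-1}$, once we show that $\mathcal B$ is a diffeomorphism.

**Step 3: $\mathcal B$ is a diffeomorphism.** Work with $\ell=\infty$. The function $\mathcal B$ is nondecreasing, being a limit of increasing functions. By (14), $\mathcal B(a)\ne0$ for $a\ne0$, and $A\to0$ as $s\to\infty$.

Given $S\geq1$, Lemma 2 gives $|A(S)|>1$ for large $|a|$. Apply (14) from the later point where $|A|=1$. This gives $|\mathcal B(a)|\ge\sqrt S/C(1)$, so $\mathcal B$ is proper.

At $a=0$, $\phi$ is the Bessel function $J_0$. Hence $\mathcal B'(0)=\lim\sqrt{s(J_0^2+J_1^2)}=\sqrt{2/\pi}$.

Suppose $\mathcal B'(a)=0$ for some $a\ne0$. The vector $(I_a,\vartheta_a)$ is a nonzero solution of a linear system with integrable coefficients, so its limit is nonzero. Thus $\vartheta_a\to c\ne0$, while $|I_a|\le Cs^{-1/4}$. It follows that $\chi_a\to c$, $\varphi_a\to c$ and $B_a\to0$. Therefore
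$$s\,v\phi=c\mathcal B^2\sin^2\varphi+o(1),\qquad s\,Q\psi=-c\mathcal B^2\cos^2\varphi+o(1).$$
Also $sM=BB_a+v\phi\to0$ and $sK=BB_a+Q\psi\to0$. Integrate (9) from $s$ to $\infty$, using $\varphi'\to1$ and $|g|\le Cs^{-1/2}$. We obtain
$$s^2M\to\tfrac12c\mathcal B^2,\qquad s^2K\to-\tfrac12c\mathcal B^2 .$$
So $M$ and $K$ eventually have opposite signs, contradicting Lemma 3. ∎

## 6. Large pole values

**Proposition 5.** There are $a_0$ and $\ell_0$ with the following property. Suppose $\ell\ge\ell_0$, $k\ge3$ and $G_k(\alpha,\ell^2)=0$. If the corresponding solution has pole values $a=w(0)$ and $b=w(2R)$ with $|a|,|b|\ge a_0$, then $\alpha\,\partial_\alpha G_k(\alpha,\ell^2)<0$.

*Proof.* We choose a large absolute constant $S\ge10$, then $\ell_0=S$, and then $a_0$ large. Constants $C$ are absolute and independent of $S$. Lemma 2 applies from both poles.

Extend $\phi$ to $[0,2R)$ as a solution of $\mathcal L\phi=0$. Let $\tilde\phi$ be the solution regular at $2R$, with $\tilde\phi(2R)=1$. The function $\phi$ has at most a logarithmic singularity at $2R$. So $\eta=r\psi$ is continuous on $[0,2R]$, and
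$$r(\phi\tilde\phi'-\psi\tilde\phi)\equiv-\eta(2R).\tag{15}$$
In particular, $\eta(2R)=0$ only if $\phi$ is regular at $2R$. Both $\eta$ and $r\tilde\phi'$ solve
$$(e^{-w}\eta'/r)'+\eta/r=0.$$
We will count the zeros of $\eta$.

**Step 1: a comparison identity.** Put
$$p=e^{w/2},\quad \sigma=\frac p{2+p},\quad \mu=r(2+p)^2e^{-w},\quad Z=(f-\sigma v^2)\psi-e^wv\phi .$$
Differentiation gives
$$Z'=-hZ+\big[2\sigma v(f+hv)-\sigma_wv^3\big]\psi-(1-\sigma)v^2e^w\phi .$$
Eliminate $\phi$ by the definition of $Z$. Since $\sigma_w=\frac12\sigma(1-\sigma)$ and $\mu'/\mu=h-(1-\sigma)v$, we find
$$(\mu Z)'=\frac{\mu\,q}{2+p}\,v\psi,\qquad q=2(p-1)^2(p+1)+2phv+\frac{pv^2}{2+p}.\tag{16}$$

Clearly $q>0$ wherever $hv\ge0$. In general,
$$q\ge2(p-1)^2(p+1)+\frac{pv^2}{2(2+p)}-2p(2+p)h^2 .$$
Suppose $q\le0$ at a point of $[1,2R-1]$, where $|h|\le1/r\le\pi/2$. Then
$$w^2/4\le(p-1)^2/p\le2h^2,\qquad |v|\le2(2+p)|h|.$$
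Hence $r^2(2F+v^2)\le C$ at that point. By (7), this quantity increases from each pole to the equator. By Lemma 2, it is arbitrarily large at $1$ and at $2R-1$ when $a_0$ is large. So $q>0$ on $[1,2R-1]$.

If $a<0$, then $hv>0$ on $(0,1]$, and similarly at the south pole if $b<0$. Thus $q>0$ in every arc, except possibly the first when $a>0$ and the last when $b>0$.

**Step 2: an arc in which $q>0$ contains at most one zero of $\eta$, endpoints included.** Suppose $s'<s''$ are consecutive zeros in such an arc. Changing the sign of $\phi$ if necessary, assume $v\psi>0$ between them. At a zero of $\eta$ other than a pole, $Z=v\psi'$. At a pole where $\eta=0$, we have $\mu Z=0$. Hence $\mu Z(s')\ge0\ge\mu Z(s'')$, contradicting (16).

**Step 3: if $a>0$, then $\eta$ has at most one zero in $(0,s_2]$.** Since $k\ge3$, we have $q>0$ on the second arc. Since $\int_0^4r\ge16/\pi>4$, Lemma 2 gives $1<s_1<4$. It also shows that $d:=-w(s_1)$ is as large as we wish.

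By Lemma 3, $M>0$ on $[0,s_1]$. Thus $\phi(s_1)<0$, and $\phi$ has exactly one zero in $(0,s_1)$, because $(\phi/v)'=M/v^2$. So on the first arc, $\eta$ decreases from $0$ and then increases. If $\eta(s_1)\le0$, the claim follows from Step 2.

Assume $\eta(s_1)>0$. We must show that $\eta>0$ on $[s_1,s_2]$. In this step, rescale $\phi$ so that $\phi(s_1)=-1$. The inequality $K(s_1)>0$ then gives
$$\eta(s_1)<\frac{rf^2}{2hF}(s_1)\le\frac Cd .$$

Let $s_*\in(s_1,s_2)$ be the point where $e^w=1/4$. By Lemma 2, $S<s_*<2R-S$. For $S\le s\le s_*$,
$$rv=\int_{s_1}^sr(1-e^w)\ge\frac34\Big(\int_0^sr-8\Big)\ge\frac12\int_0^sr=\frac{r\ell}2\tan\frac s{2\ell}.$$
Consequently, on $[S,s_*]$,
$$v\ge\frac s4,\qquad \frac{S^2}{2\pi}\le rv\le\frac{s^2}2,\qquad \Big(\frac{re^w}v\Big)'=re^w\Big(1+\frac{2h}v+\frac f{v^2}\Big)\ge\frac12re^w .\tag{17}$$

As long as $\phi<0$ to the right of $s_1$, we have $\eta>0$, $\phi\ge-1$ and $\eta'\le re^w$. Also $w\le-d+S^2/2$ on $[s_1,S]$. So for large $d$, and as long as $\phi<0$,
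$$\eta\le\frac Cd\ \text{ on }[s_1,S],\qquad \eta\le\frac Cd+\frac{2re^w}v\ \text{ on }[S,s_*].\tag{18}$$
Integrate $\phi'=\eta/r$, using $ds=dw/v$ and (17) on $[S,s_*]$. This gives
$$\phi+1\le\frac{C\log S}d+\frac C{S^2}\le\frac14$$
if $S$, and then $a_0$, are large. By continuity, $\phi\le-3/4$, $\eta>0$ and (18) hold on all of $[s_1,s_*]$.

Next, $d\ge\int_S^{s_*}v\ge(s_*^2-S^2)/8$. So at $s_*$ we have $rv\le5d$ and $r\ge2S/\pi$. By (18), $v\psi\le\frac12+C/S^2$ there. Since $\sigma=1/5$ and $f=-3/4$ at $s_*$,
$$\frac Zv(s_*)\ge\frac3{16}-\Big(\frac15+\frac{12}{S^2}\Big)\Big(\frac12+\frac C{S^2}\Big)>0$$
for large $S$.

By (16), $\mu Z$ increases on $[s_*,s_2]$ as long as $\psi>0$. At a first zero of $\psi$ in $(s_*,s_2]$ we would have $Z=v\psi'\le0$, which is impossible. This proves the claim.

**Step 4: the zero count.** If $a>0$, the first two arcs together contain at most two zeros of $\eta$, including $s=0$.

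If $b>0$, Step 3 applied from the south pole shows that $r\tilde\phi'$ has at most one zero in $[s_{k-2},2R)$. It follows that $\eta$ has at most two zeros in $[s_{k-2},2R]$. This is immediate if $\phi$ and $\tilde\phi$ are proportional. Otherwise $\eta(2R)\ne0$, and Sturm's separation theorem applies.

If both $a$ and $b$ are positive, then $k$ is even, so $k\ge4$ and the two pairs share no arc. Step 2 covers all remaining arcs. Hence $\eta$ has at most $k$ zeros in $[0,2R]$.

On the other hand, $\phi$ vanishes inside every arc. Otherwise $v\phi$ would have a fixed sign $\varepsilon$ in some arc, and $\varepsilon rM$ would be strictly decreasing there by (9). But $\varepsilon rM=\varepsilon r(v\psi-v'\phi)$ is $\le0$ at the left end and $\ge0$ at the right end, its limit at a pole being $0$.

By Rolle's theorem, $\eta$ has at least $k-1$ zeros in $(0,2R)$. Since $\eta(0)=0$, it has exactly $k-1$, and $\eta(2R)\ne0$. These zeros are simple and $\eta<0$ near $0$. Therefore
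$$(-1)^k\eta(2R)>0 .$$

**Step 5: the sign of $\partial_\alpha G_k$.** Fix $\lambda$, write $a=a(\alpha)$, and let $\beta=(-1)^k\alpha$. At $s=R$, the data $(w,v)$ of the northern and southern solutions have polar coordinates
$$(\alpha,\,T(\alpha,\lambda))\qquad\text{and}\qquad(\alpha,\,k\pi-T(\beta,\lambda)).$$
The $\alpha$-derivatives of these data are $a'(\alpha)(\phi,\psi)$ and $(-1)^ka'(\beta)(\tilde\phi,\tilde\phi')$. The Jacobian of $(A,\varphi)\mapsto(w,v)$ is $-A/\omega$. Taking determinants and using (15),
$$\frac\alpha\omega\,\partial_\alpha G_k=-\frac{a'(\alpha)a'(\beta)}\ell\,(-1)^k\eta(2R)<0 .\qquad∎$$

## 7. Proof of Theorem A

**At most two solutions in each class.** Choose $L>\max|\mathcal B(\pm a_0)|$. For $k\ge3$, put $\Gamma(y)=G_k(y/\sqrt\ell,\ell^2)$. There is $\lambda_0$, independent of $k$, such that the following hold for $\lambda\ge\lambda_0$.

* By (13), $\Gamma''<0$ on $[-L,L]$, and $\Gamma'$ vanishes at one point $y_0\in(-L,L)$.
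* If $|y|\ge L$, both pole values have modulus at least $a_0$, by Proposition 4 and Lemma 3. So $\Gamma(y)=0$ implies $y\Gamma'(y)<0$, by Proposition 5.

Thus $(y-y_0)\Gamma'(y)<0$ at every zero $y\ne y_0$ of $\Gamma$. There is therefore at most one zero on each side of $y_0$, and there is none on either side if $\Gamma(y_0)=0$. We conclude:
$$\text{for }k\ge3,\ \ \Lambda_k\text{ takes each value }\lambda\ge\lambda_0\text{ at most twice.}\tag{19}$$

**The count.** Choose $k_0\ge2$ with $k_0(k_0+1)\ge\lambda_0$. Let $k\ge k_0$ and $k(k+1)<\lambda\le(k+1)(k+2)$. By Theorem B and (19), equation (2) has:

* the solution $w=0$;
* exactly one solution with two zeros;
* exactly two solutions with $j$ zeros, for each $3\le j\le k$;
* no nonzero solution with $k+2$ or more zeros.

This accounts for $2k-2$ solutions. It remains to consider $j=k+1$.

The function $\Lambda_j$ exceeds $\lambda_0$ everywhere and tends to $\infty$ at both ends. By (19), it takes each value above its minimum exactly twice. Its minimizer is unique, since otherwise a slightly larger value would be taken at least three times.

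If $j$ is odd, $\Lambda_j$ is even, so its minimizer is $0$. Then $\Lambda_j(\alpha)>j(j+1)\ge\lambda$ for $\alpha\ne0$, and there is no further solution.

If $j$ is even, then $\min\Lambda_j=N_j^*+2<\Lambda_j(0)$. The number of nonzero roots of $\Lambda_j(\alpha)=\lambda$ is $0$ for $N<N_j^*$, is $1$ for $N=N_j^*$ or $N=N_j$, and is $2$ for $N_j^*<N<N_j$. This proves the formula for $n(N)$.

**The position of the fold.** By (11) and Stirling's formula, for even $k\to\infty$,
$$\int_0^1P_k^3\sim\frac2{\pi\sqrt3\,k^2},\qquad P_k(0)^2\sim\frac2{\pi k}.$$
Taking the limit along $\ell^2=k(k+1)$ with $k$ even, we get
$$H'(0)=\lim\ell^{-1/2}\,T_\alpha(0,\ell^2)=\sqrt{\pi/24}.$$

Let $j$ be large and even. Write $\lambda=\ell^2=\min\Lambda_j=\nu(\nu+1)$, so that $j-1<\nu<j$. At the minimizer $\alpha=y/\sqrt\ell$ we have $T=j\pi/2$ and $T_\alpha=0$. Thus $y=y_0\in(-L,L)$, and (13) gives $y\log(2\ell)=12H_\ell'(y)$. Hence $y=(12H'(0)+o(1))/\log j$. Using (13) again,
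$$\frac{j\pi}2-T(0,\lambda)=\frac{6H'(0)^2+o(1)}{\log j}=\frac{\pi+o(1)}{4\log j}.\tag{20}$$

The classical values of $P_\nu(0)$ and $P_\nu'(0)$ [DLMF, §14.5(i)] and Stirling's formula give
$$\Big(P_\nu(0),\ \frac{P_\nu'(0)}\ell\Big)=\sqrt{\frac2{\pi\nu}}\,\Big[\Big(\cos\frac{\pi\nu}2,\ \sin\frac{\pi\nu}2\Big)+O(1/\nu)\Big].$$
The polar angle of this vector is $T(0,\lambda)$, which lies between $(j-1)\pi/2$ and $j\pi/2$. So $T(0,\lambda)=\pi\nu/2+O(1/j)$. By (20), $j-\nu=(1+o(1))/(2\log j)$. Therefore
$$N_j-N_j^*=(j-\nu)(j+\nu+1)=(1+o(1))\,\frac j{\log j}.\qquad∎$$
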